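\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\Prob{\mathrm{Prob}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\claim}[2]{\medskip\noindent\emph{Claim #1: #2}\par\smallskip}

\title{The Probability of Choosing Primitive Sets from Distant Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choose $m<d$ points of $\Z^d$ uniformly and independently from boxes of side $n$. Elizalde and Woods showed that, for fixed $d$, the probability that the points extend to a basis of $\Z^d$ tends to $1/[\zeta(d)\cdots\zeta(d-m+1)]$, provided that the distance $H$ of the boxes from the origin is polynomial in $n$. We prove this asymptotic formula whenever $\log H=o((n/C)^{d-1})$, where $C$ is an absolute constant and $m$ and $d$ may vary arbitrarily with $n$. As $n$ and $d$ grow, the formula first fails at $\log\log H\sim d\log n$, and for $d\ge\log n$ our condition is best possible up to the value of $C$. For fixed $d\ge3$ we obtain the error term $O(1/n+n^{1-d}\log H)$.
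\end{abstract}

\maketitle

\section{Introduction}

In a large square around the origin, the proportion of lattice points with coprime coordinates is close to $1/\zeta(2)$, and in dimension $d$ it is close to $1/\zeta(d)$ \cite{Nym}. Elizalde and Woods \cite{EW} extended these facts to several points and to moving boxes. Vectors $s_1,\ldots,s_m\in\Z^d$ are \emph{primitive} if they can be extended to a basis of $\Z^d$. By the Smith normal form, this happens exactly when they are linearly independent modulo every prime.

Let $1\le m<d$ and $n\ge2$, and let integers $b_{ki}$ be given for $1\le k\le m$ and $1\le i\le d$. Choose integers $s_{ki}\in[b_{ki},b_{ki}+n)$ uniformly and independently. Let $P$ be the probability that the rows $s_1,\ldots,s_m$ of the matrix $M=(s_{ki})$ are primitive, and put
\[
\Pi=\frac1{\zeta(d)\zeta(d-1)\cdots\zeta(d-m+1)},\qquad H=n+\max_{k,i}|b_{ki}|.
\]
The theorem of \cite{EW} says that $P\to\Pi$ as $n\to\infty$ if $d$ is fixed and $H$ is bounded by a polynomial in $n$. Some bound on $H$ is necessary, and we ask how large $H$ can be.

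For $m=1$ and $d=2$, Erd\H{o}s \cite{Erd} had already reached the range $\log H=o(n\log n)$; in the positive quadrant he needed to bound only the smaller coordinate. For $m\ge2$ we know of no improvement on the polynomial range. Boxes at the origin are treated again in \cite{MRW,WS}, and \cite{CFLW} gives lower bounds for $P$ in such boxes that are explicit in $d$. As the dimension grows, Nguyen and Wood \cite{NW} obtain the same zeta products for very general identically distributed entries, and Kuhlmann, Oertel and Wengiel \cite{KOW} do so for shifted Bernoulli entries. Both results assume that the entries are bounded by a power of the dimension. They allow entries with boundedly many values, so they are not contained in ours.

We prove the following two theorems. Write
\[
L=\begin{cases}\log H&\text{if }m=d-1\ge2,\\ \log H/\log n&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:main}
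There is an absolute constant $C$ such that, for all $m<d$, all $n\ge2$ and all $b_{ki}$,
\[
|P-\Pi|\le C\left(\frac1n+\Big(\frac Cn\Big)^{d-1}L\right)^{1/10}.
\]
In particular, $P-\Pi\to0$ as $n\to\infty$ if $\log H=o\big((n/C)^{d-1}\big)$, no matter how $m$ and $d$ depend on $n$.
\end{theorem}

\begin{theorem}\label{thm:fixed}
For $d\ge3$, we have $P=\Pi+O_d\big(1/n+L/n^{d-1}\big)$.
\end{theorem}

Thus for fixed $d$ the range is $\log H=o(n^{d-1}\log n)$, or $\log H=o(n^{d-1})$ when $m=d-1\ge2$. For $d=2$ this is the range of Erd\H{o}s. The exponent $d-1$ does not deteriorate as $m$ grows, although dependence of the rows has codimension only $d-m+1$.

The term $1/n$ in Theorem \ref{thm:fixed} is already needed for $m=1$. If $n$ is odd and the other coordinates lie in $[0,n)$, then moving the first interval from $[1,n]$ to $[2,n+1]$ lowers $P$ by at least $2^{1-d}/n$. In high dimension, the range of $H$ is sharp as well.

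\begin{corollary}\label{cor}
Let $H^*=H^*(n,m,d)$ be the least $H$ for which some choice of the $b_{ki}$ gives $|P-\Pi|\ge1/10$. There is an absolute constant $C$ such that, for all $n\ge C$ and $m<d$,
\[
(n/C)^{d-1}\le\log H^*\le Cdn^d\log n.
\]
Hence $\log\log H^*\sim d\log n$ when $n,d\to\infty$, and $(\log H^*)^{1/d}$ lies between two constant multiples of $n$ when $d\ge\log n$.
\end{corollary}

\begin{proof}
The lower bound follows from Theorem \ref{thm:main}. For the upper bound we use the familiar construction from \cite{Erd,EW}. Assign the first $n^d$ primes to the points $x\in\{0,\ldots,n-1\}^d$, and solve the congruences $(b_{11},\ldots,b_{1d})\equiv-x\pmod{p_x}$ simultaneously. Let the other $b_{ki}$ be zero. Then $P=0$, while $\Pi>0.4$. The product of the primes has logarithm $O(n^d\log n^d)$.
\end{proof}

For fixed $d$ we do not determine the order of $\log H^*$: a factor $n^{1+o(1)}$ separates the two bounds. When $d=2$, this is the gap left in \cite{Erd}, which to our knowledge is still open. Any wider range would have to use something special to $\Z$, as the following analogue over $\F_q[t]$ shows. Take the box $b+\F_q^d$, of side $n=q$, where $b_i$ is the coefficient of $X^{d-i}$ in $\prod_{j=0}^{d-1}(X-t^{q^j})$. Then $\log|b_i|=\deg b_i\cdot\log q\le2n^{d-1}\log n$. Every irreducible polynomial $t^d+c_1t^{d-1}+\cdots+c_d$ divides all coordinates of $b-c$. So, as $q\to\infty$, a proportion at least $1/d-o(1)$ of the box is not primitive, although the expected proportion is $q^{1-d}$. (For $d=2$, this $b$ parametrizes the curve of Ballico and Hefez \cite{BH}.)

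In Section 2 we deduce both theorems from three estimates, using the induction on rows and the M\"obius inversion of \cite{EW}. In Section 3 we prove those estimates. Most of the work concerns primes larger than $n$. As in \cite{Erd} and in Ekedahl's sieve \cite{Eke}, we control them by counting the prime factors of a nonzero integer, here a determinant. Before doing so, we exchange columns of $M$ for shorter random vectors. The idea of such an exchange is due to Kahn, Koml\'os and Szemer\'edi \cite{KKS}. It relies on a sumset argument of Hal\'asz \cite{Hal}, and it was developed in \cite{TV} and, over finite fields, in \cite{Map}. We obtain the full exponent $d-1$ by using discrete Gaussians \cite{Ban} whose widths are fitted, one column at a time, to the lattice containing the columns.

\section{Outline of the proof}

Throughout, $C$ denotes an absolute constant that may change from line to line. We assume that $n$ exceeds a large absolute constant, since otherwise both theorems are trivial. For squarefree $D$ and $k\le m$, let $F_{k,D}$ be the event that $s_1,\ldots,s_k$ are dependent modulo every prime factor of $D$. The three estimates are as follows.

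\begin{lemma}\label{lem:small}
There are numbers $\varepsilon(2),\ldots,\varepsilon(n)\ge0$ with the following properties. Their sum $\varepsilon$ satisfies $d\varepsilon\le C/n$ if $d\ge3$, and $\varepsilon\le C(\log n)^3/n$ if $d=2$. If $D\le n$ is squarefree, and $E$ is an event determined by $s_1,\ldots,s_{k-1}$ on which these rows are independent modulo every prime factor of $D$, then
\[
\big|\Prob(E\cap F_{k,D})-D^{-(d-k+1)}\Prob(E)\big|\le\sum_{q\mid D,\ q>1}(D/q)^{-2}\varepsilon(q).
\]
\end{lemma}

\begin{lemma}\label{lem:middle}
If $d\ge3$, the sum of $\Prob(F_{k,D})$ over squarefree $D\in(n,n^2]$ is $O_d(1/n)$.
\end{lemma}

\begin{lemma}\label{lem:large}
Let $P_\infty$ be the probability that $M$ has rank $m$ over $\Q$ but smaller rank modulo some prime $p>n$. Put
\[
\beta=\max\{1,(d-1)/8\},\qquad\eta=n^{1-d}L+n^{-\beta}.
\]
Then $P_\infty\le C/n+C^d\eta^{1/9}$, and also $P_\infty=O_d(1/n+\eta)$.
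\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:fixed}]
Let $z=\sqrt n$ for the first theorem and $z=n$ for the second. Let $E_k$ be the event that $s_1,\ldots,s_k$ are independent modulo all primes $p\le z$, so that $\Prob(E_0)=1$. We estimate $\Prob(E_k)$ by induction.

Let $g$ be the product of the primes $p\le z$ for which $F_{k,p}$ occurs. Then $E_k=E_{k-1}\cap\{g=1\}$, and
\[
\Big|\mathbf 1_{g=1}-\sum_{D\mid g,\ D\le z}\mu(D)\Big|\le\#\{D\mid g:\ z<D\le z^2\}.
\]
Indeed, if $g>1$, fix a prime $p\mid g$ and pair each divisor $D$ of $g/p$ with $pD$. The two terms cancel unless $D\le z<pD$.

Take expectations on $E_{k-1}$, and put $a=d-k+1\ge2$. By Lemma \ref{lem:small} and the identity $\sum_D\mu(D)D^{-a}=1/\zeta(a)$, the M\"obius sum contributes
\[
\Prob(E_{k-1})/\zeta(a)+O(z^{1-a}+\varepsilon).
\]
The divisors in $(z,z^2]$ contribute $O(z^{1-a}+\varepsilon)$ by Lemma \ref{lem:small} if $z=\sqrt n$, and $O_d(1/n)$ by Lemma \ref{lem:middle} if $z=n$. Adding the errors over $k$, we find that $\Prob(E_m)-\Pi$ is $O(n^{-1/2})$ in the first case and $O_d(1/n)$ in the second.

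For a prime $p\in(z,n]$, consider the first row that depends on the previous ones modulo $p$. Lemma \ref{lem:small} gives $\Prob(F_{m,p})\le2p^{-2}+m\varepsilon(p)$. These primes therefore contribute $O(1/z+m\varepsilon)$ in total. On $E_m$ the matrix has rank $m$ over $\Q$, so the primes $p>n$ contribute at most $P_\infty$.

Theorem \ref{thm:fixed} now follows from the second bound in Lemma \ref{lem:large}. For Theorem \ref{thm:main} we use the first bound. Since $d\le9\beta$, we have $C^dn^{-\beta/9}\le n^{-1/10}$ for large $n$. The remaining term $C^d(n^{1-d}L)^{1/9}$ has the required form after we enlarge $C$.
\end{proof}

\section{Error Estimates}

Let $\|\alpha\|$ be the distance from $\alpha$ to $\Z$, let $e(\alpha)=\exp(2\pi i\alpha)$, and write $\widehat\nu(\theta)=\sum_y\nu(y)e(\theta\cdot y)$. Let $u_\ell$ be the uniform probability measure on $\{0,\ldots,\ell-1\}$. It satisfies $|\widehat u_\ell(\alpha)|\le1/(2\ell\|\alpha\|)$.

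\begin{proof}[Proof of Lemma \ref{lem:small}]
Let $\theta\in(\R/\Z)^d$ have order $q$, and let $q_i$ be the index of $\langle\theta_1,\ldots,\theta_{i-1}\rangle$ in $\langle\theta_1,\ldots,\theta_i\rangle$. Then $\prod q_i=q$. If $\theta\cdot s_j\in\Z$, then $s_{j,i+1},\ldots,s_{jd}$ confine $s_{ji}$ to one class modulo $q_i$. Hence
\[
\Prob(\theta\cdot s_j\in\Z)\le\prod_{q_i>1}\Big(\frac1{q_i}+\frac1n\Big)\le\frac{\exp(q/n)}q.
\]

On $E$, exactly $D^{d-k+1}$ elements $\theta$ with $D\theta=0$ annihilate $s_1,\ldots,s_{k-1}$, and the indicator of $F_{k,D}$ is the average of $e(\theta\cdot s_k)$ over them. The term $\theta=0$ gives the main term. Since $\sum_{j=1}^{q-1}|\widehat u_n(j/q)|\le2q\log q/n$, the elements of order $q>1$ contribute at most $(D/q)^{-(d-k+1)}\varepsilon(q)$, where
\[
\varepsilon(q)=\frac{\exp(dq/n)}{q^d}\left[\Big(1+\frac{2q\log q}n\Big)^d-1\right]\le\frac{Cd\log q}n\,\gamma^{d-1}
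\]
and $\gamma=\exp(q/n)(1/q+2\log q/n)$. For $2\le q\le n$ we have $\gamma\le2/3$ and $\gamma\le C\log q/q$. So $\varepsilon\le Cd(2/3)^d/n$ if $d\ge3$, and $\varepsilon\le C(\log n)^3/n$ if $d=2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:middle}]
Implied constants here depend on $d$. On $F_{k,D}$, the columns formed from the first $k$ rows all lie in some lattice $\Lambda\subset\Z^k$ of index $D$. The number of such lattices is
\[
c(D)=\prod_{p\mid D}\frac{p^k-1}{p-1}\le\frac{D^{d-1}}{\phi(D)}.
\]
We use three standard facts about the successive minima $\lambda_j$ of $\Lambda$ (see \cite{Cas}). Their product is $\asymp D$. A cube of side $n$ contains $\ll\prod(1+n/\lambda_j)$ points of $\Lambda$. Finally $\lambda_k\ll1/|\theta|$, where $\theta$ is a shortest nonzero vector of the dual lattice $\Lambda^*$.

For $j<k$ we have $\lambda_j\ll\sqrt D\le n$. So a given column lies in $\Lambda$ with probability $\ll1/D+1/(nD|\theta|)$. Write $\theta=v/q$, where $v\in\Z^k$ and $q\mid D$ is the order of $\theta$ modulo $\Z^k$, and put $j=D/q$. Then $\Lambda$ has index $j$ in $\{y\in\Z^k:\theta\cdot y\in\Z\}$, so each pair $(v,j)$ arises from at most $c(j)$ lattices. As $d>k$,
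\[
\Prob(F_{k,D})\ll\frac{c(D)}{D^d}+\sum_{j\mid D}\sum_{v\ne0}\frac{c(j)}{(nj|v|)^d}\ll\frac1{D\phi(D)}+\frac1{n^d}.
\]
The sum over $n<D\le n^2$ is $\ll1/n+n^{2-d}$.
\end{proof}

It remains to prove Lemma \ref{lem:large}. We first replace the laws of the columns by measures whose Fourier transforms lie below a mixture of Gaussians. Let $N$ be the power of two in $(n/2,n]$, and put $T=\kappa N$. Here $\kappa\le1/8$ is an absolute constant, a power of two, which is fixed in the proof of Lemma \ref{lem:smooth}. For $\sigma\in\Sigma=\{1,1/2,1/4,\ldots,1/N\}^m$ and $\theta\in(\R/\Z)^m$, write
\[
A(\sigma)=\prod_k\sigma_k^{-1},\qquad\|\theta\|_\sigma^2=\sum_k\sigma_k^2\|\theta_k\|^2.
\]

\begin{definition}
Measures $\nu_1,\ldots,\nu_d$ of mass at most $1$ on $\Z^m\cap[-7H,7H]^m$ are \emph{$K$-regular} if
\begin{enumerate}
\item $\nu_i(\Lambda)\le1/n$ for every $i$ and every lattice $\Lambda\subset\Z^m$ of prime index $p>n$, and
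\item there is a random $\sigma\in\Sigma$ such that $\E A(\sigma)^4\le K$ and, for all $i$ and $\theta$,
\[
|\widehat\nu_i(\theta)|\le\E\exp(-\pi T^2\|\theta\|_\sigma^2).
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:smooth}
Let $U_i$ be the law of the $i$-th column of $M$.
\begin{enumerate}
\item[(a)] For every $A_0\ge1$, there are $2^mA_0^4$-regular measures $\nu_i\le U_i$ of mass at least $1-C^mA_0^{-1/2}$.
\item[(b)] There are $2^m$-regular measures $\nu_i$ with $U_i\le C^m\nu_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a probability measure on $\Z$ \emph{$\ell$-smooth} if its Fourier transform is bounded by $(1+c_0\ell^2\|\alpha\|^2)^{-3}$, where $c_0$ is a small absolute constant. For $\ell\ge2$ the sixfold convolution $u_\ell^{*6}$ is $\ell$-smooth. This follows from the bound on $\widehat u_\ell$ above, together with $|\widehat u_\ell(\alpha)|\le1-\ell^2\|\alpha\|^2/C$ for $\ell\|\alpha\|\le1$.

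Let $\ell$ be a power of two. Let $\tau\in\{1,1/2,\ldots,1/\ell\}$ be random, with $\Prob(\tau=a)$ proportional to $a^6$, so that $\E\tau^{-4}\le2$. If $\kappa$ is small enough, then
\begin{equation}\label{eq:mix}
(1+c_0y^2)^{-3}\le\E\exp(-\pi\kappa^2\tau^2y^2)\qquad(0\le y\le\ell/2).
\end{equation}
For $y\le1/\kappa$, the left side is at most $\exp(-\pi\kappa^2y^2)$: by concavity of the logarithm it suffices to check this at $y=1/\kappa$. For $y>1/\kappa$, the value of $\tau$ in $(1/(2\kappa y),1/(\kappa y)]$ alone contributes at least $\frac12e^{-\pi}(2\kappa y)^{-6}\ge(c_0y^2)^{-3}$.

For (b), note that $u_n$ is at most $C$ times the translate of $u_n^{*6}$ by $-\lfloor5(n-1)/2\rfloor$. Let $\nu_i$ be the corresponding product of $m$ translates. Each factor is $N$-smooth and gives mass at most $1/n$ to each class modulo $p>n$. Now apply \eqref{eq:mix} with $\ell=N$ in each coordinate.

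For (a), we make a decomposition of Whitney type:
\begin{equation}\label{eq:whitney}
u_n=\sum_{\ell\in\{1,2,4,\ldots,N\}}a_\ell\psi_\ell,\qquad\psi_\ell\text{ is $\ell$-smooth},\quad0\le a_\ell\le C\ell/N.
\end{equation}
Counting measure on $\Z$ is a positive combination of translates of $u_N^{*6}$, and each translate of $u_{2\ell}^{*6}$ is an average of translates of $u_\ell^{*6}$. For $\ell=N,N/2,\ldots,2$ in turn, set aside the translates supported in $[2,n)$, and split the others. The translates set aside at stage $\ell$ make up $na_\ell\psi_\ell$. What remains at the end, restricted to $[0,n)$, is $na_1\psi_1$. For $\ell<N$, the measure $na_\ell\psi_\ell$ is at most counting measure and lies within distance $12\ell+2$ of the ends of the interval. This gives the bound on $a_\ell$. Also, $na_1\psi_1$ has bounded mass and gives mass $1$ to both $0$ and $1$. Hence $|\widehat\psi_1(\alpha)|\le1-\|\alpha\|^2/C$, and $\psi_1$ is $1$-smooth.

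By \eqref{eq:whitney}, $U_i$ is a mixture of product measures indexed by independent scales $\ell_1,\ldots,\ell_m$. Obtain $\nu_i$ by discarding the terms with $\prod(N/\ell_k)>A_0$. Since $\sum a_\ell(N/\ell)^{1/2}\le C$, Markov's inequality bounds the discarded mass by $C^mA_0^{-1/2}$. Condition (1) is inherited from $U_i$. For condition (2), reset all $\ell_k$ to $N$ on the discarded event, take $\sigma_k=\tau_k\ell_k/N$ with conditionally independent $\tau_k$, and apply \eqref{eq:mix}.
\end{proof}

We will need three facts about Gaussian sums, all from \cite{Ban}. For a discrete subset $X$ of a Euclidean space, let $G_X(t)=\sum_{y\in X}\exp(-\pi|y|^2/t^2)$. If $\Gamma$ is a lattice of rank $j\le m$, then
\begin{align}
G_\Gamma(t')&\le(t'/t)^jG_\Gamma(t)\qquad(t'\ge t),\label{eq:growth}\\
G_{\Gamma+v}(t)&\ge\exp(-\pi|v|^2/t^2)\,G_\Gamma(t),\label{eq:shift}\\
G_{\{y\in\Gamma:\ |y|>Rt\sqrt m\}}(t)&\le\big(2e^{-3\pi R^2/4}\big)^mG_\Gamma(t).\label{eq:tail}
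\end{align}
The first follows from Poisson summation and the second from pairing $y$ with $-y$. The third follows from the first with $t'=2t$; for $R=1$ the factor in it is less than $1/4$. We also use $t\le G_\Z(t)\le1+t$.

\begin{lemma}\label{lem:regular}
Let $\nu_1,\ldots,\nu_d$ be $K$-regular. Under $\nu_1\times\cdots\times\nu_d$, the $m\times d$ matrices that have rank $m$ over $\Q$ and rank exactly $m-1$ modulo some prime $p>n$ have measure at most $Cn^{m-d}+C^dK\eta$.
\end{lemma}

\begin{proof}
Let $\Lambda$ range over the lattices of prime index $p>n$ in $\Z^m$. Let $w(\Lambda)$ be the measure of the matrices of rank $m$ whose columns span $\Lambda/p\Z^m$ modulo $p$. We must bound $\sum w(\Lambda)$. Put $\rho=\rho(\Lambda)=\max_i\nu_i(\Lambda)$, so that $\rho\le1/n\le1/T$. We may ignore lattices with $\rho=0$.

The group $\Lambda^*/\Z^m$ is cyclic of order $p$. Define
\[
x_\sigma(t)=\sum_{0\ne\theta\in\Lambda^*/\Z^m}\exp(-\pi t^2\|\theta\|_\sigma^2),\qquad x=\E x_\sigma(T).
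\]
Fourier inversion gives $\rho\le(1+x)/p$. Call $\Lambda$ \emph{structured} if $x>2$.

\claim{1}{The lattices that are not structured contribute at most $Cn^{m-d}+C^dKn^{-\beta}$.}

Suppose that $p>(nm)^m$. By the pigeonhole principle, some nonzero $\theta\in\Lambda^*/\Z^m$ has $\|\theta_k\|\le1/(nm)$ for all $k$. The terms $\pm\theta,\pm2\theta$ show that $x\ge4\exp(-4\pi\kappa^2)>2$. So only the primes $n<p\le(nm)^m$ occur, and we may assume that $m\ge2$ and $d\ge3$.

There are at most $2p^{m-1}$ lattices of index $p$. Each $\theta$ of order $p$ belongs to just one $\Lambda^*/\Z^m$, so the values of $x$ for these lattices have sum at most
\[
\E\prod_k\Big(1+\frac p{T\sigma_k}\Big)\le K(2p/T)^m.
\]
If $x\le2$, then $w(\Lambda)\le\rho^d\le p^{-d}(1+3^dx)$. The total is therefore at most
\[
\sum_{n<p\le(nm)^m}\Big(2p^{m-1-d}+\frac{C^dKn^{1-d}}p\Big)\le Cn^{m-d}+C^dKn^{1-d}\log n.
\]
Since $\beta\le d-2$, this proves the claim.

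\medskip
Now let $\Lambda$ be structured. By averaging, we can choose $\sigma=\sigma(\Lambda)$ with $x_\sigma(T)\ge\frac x2(1+A^4/K)$, where $A=A(\sigma)$. Then
\begin{equation}\label{eq:sigma}
x_\sigma(T)\ge1,\qquad\rho\le\frac{3x}{2p}\le\frac{3x_\sigma(T)}p\min\{1,KA^{-4}\}.
\end{equation}
Give $\R^m$ the norm $|y|^2=\sum y_k^2/\sigma_k^2$. The dual norm is $|\theta|_*^2=\sum\sigma_k^2\theta_k^2$. Let $Y_t\in\Z^m$ take the value $y$ with probability proportional to $\exp(-\pi|y|^2/t^2)$, and put
\[
f(t)=\Prob(Y_t\in\Lambda)=G_\Lambda(t)/G_{\Z^m}(t).
\]
For $t\ge1$ we have $t^m/A\le G_{\Z^m}(t)\le(2t)^m$, and so $f(t)\ge(2t)^{-m}$. Poisson summation and \eqref{eq:shift} give $\E e(\theta\cdot Y_t)\ge\exp(-\pi t^2\|\theta\|_\sigma^2)$. Consequently
\begin{equation}\label{eq:f}
f(t)\ge(1+x_\sigma(t))/p.
\end{equation}

\claim{2}{For $1\le t\le T$, we have $\rho\le3KA^{-4}f(t)$ and $\rho\le C(t/T)f(t)$.}

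The first bound follows from \eqref{eq:sigma} and \eqref{eq:f}, since $x_\sigma$ is decreasing. For the second, list the values of $\|\theta\|_\sigma$ on $\Lambda^*/\Z^m$ as $0=a_0\le a_1\le\cdots\le a_{p-1}=a$. By \eqref{eq:f}, $f(t)\ge\exp(-\pi t^2a^2)$. If $ta\le1$, we are done, because $\rho\le1/T$. So assume that $ta>1$.

The Cauchy--Davenport inequality $|X+X'|\ge\min\{p,|X|+|X'|-1\}$ and the triangle inequality give $a_{i+j}\le a_i+a_j$ for $i+j<p$. Hence $a_j\le\lceil j/i\rceil a_i$. Let $h=\lfloor T/t\rfloor$. If $1\le i\le(p-1)/h$, then each of the $h$ indices $j\in((i-1)h,ih]$ has $ta_j\le Ta_i$. These $i$ therefore contribute at most $x_\sigma(t)/h\le pf(t)/h$ to $x_\sigma(T)$.

If $i>(p-1)/h$, then $a\le\min\{h,2p/i\}a_i$, and so $Ta_i\ge ta\max\{1,ih/(2p)\}$. Since $ta>1$, this gives $T^2a_i^2\ge t^2a^2+(ih/2p)^2-1$. These $i$ contribute at most
\[
e^\pi f(t)\sum_{i\ge1}\exp\big(-\pi(ih/2p)^2\big)\le e^\pi pf(t)/h.
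\]
Thus $x_\sigma(T)/p\le Cf(t)/h$, and the claim follows from \eqref{eq:sigma}.

\medskip
A \emph{list} is a sequence $\bt=(t_1,\ldots,t_r)$ of powers of two with $1\le t_1\le\cdots\le t_r\le T$ and $0\le r\le m-1$. Take independent vectors $y_j$ distributed as $Y_{t_j}$. Let $g(\Lambda,\bt)$ be the probability that they lie in $\Lambda$, are linearly independent modulo $p$, and satisfy $|y_j|\le t_j\sqrt m$. For the empty list, $g=1$. The next claim carries out the exchange of columns.

\claim{3}{Fix $\sigma$, a list $\bt$ of length $r$, and $Q\le\infty$. Summing over the structured $\Lambda$ with $\sigma(\Lambda)=\sigma$ and $p\le Q$, we have
\[
\sum_\Lambda\frac{w(\Lambda)\,g(\Lambda,\bt)}{\rho(\Lambda)^{d-m+r}}\le C^d\min\Big\{Q,\frac{\log H}{\log n}\Big\}.
\]}

Consider columns $v_1,\ldots,v_d$ counted by $w(\Lambda)$ and vectors $y_1,\ldots,y_r$ counted by $g(\Lambda,\bt)$. Use $m-1-r$ of the columns to extend the $y_j$ to a basis of $\Lambda/p\Z^m$. Then use one more column to reach a basis of $\Q^m$. We obtain a set $J$ of $m-r$ indices such that the square matrix $B=(y_1,\ldots,y_r,(v_i)_{i\in J})$ is nonsingular and spans $\Lambda/p\Z^m$ modulo $p$. The other $d-m+r$ columns all lie in $\Lambda$, which costs a factor of at most $\rho^{d-m+r}$.

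There are at most $2^d$ sets $J$, and for fixed $J$ the law of $B$ does not depend on $\Lambda$. So it suffices to count the lattices that can arise from a single $B$. Each is determined by its prime $p$, which divides $\det B$. By Hadamard's inequality, $0<|\det B|\le(7\sqrt mH)^m$. Hence there are at most $C^m\log H/\log n$ such primes $p>n$, and trivially at most $Q$.

\claim{4}{The structured lattices with $p\le n^{m/8}$ contribute at most $C^dKn^{-\beta}$.}

There are none unless $m>8$, in which case $\beta=(d-1)/8$. Let $t$ be the power of two in $(\sqrt T/2,\sqrt T]$, and let $s=\lceil m/2\rceil$. We show that one of two lists, the empty one or $(t,\ldots,t)$ of length $s$, satisfies
\begin{equation}\label{eq:medium}
\rho^{r+1}\le C^mKA^{-1}T^{-m/4}g(\Lambda,\bt).
\end{equation}

Suppose first that, conditioned on $Y_t\in\Lambda$, every subspace of $\F_p^m$ of dimension less than $s$ has probability at most $1/2$. Choosing the $y_j$ one at a time and using \eqref{eq:tail}, we get $g\ge4^{-s}f(t)^s$ for the list of length $s$. By Claim 2, $\rho^s\le(Ct/T)^sf(t)^s$ and $\rho\le3KA^{-4}$. This gives \eqref{eq:medium}.

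Otherwise $f(t)\le2\Prob(Y_t\bmod p\in V)$ for a subspace $V$ of codimension at least $m/2$. On $V$, at least $m/2$ coordinates are determined by the others. The coordinates of $Y_t$ are independent, and the $k$-th lies in any given class modulo $p$ with probability at most $(1+t\sigma_k/p)/(t\sigma_k)\le2/(t\sigma_k)$. So $f(t)\le2A(2/t)^{m/2}$. The first bound in Claim 2 now gives \eqref{eq:medium} for the empty list.

Multiply \eqref{eq:medium} by $\rho^{d-m-1}\le T^{m+1-d}$, and apply Claim 3 with $Q=n^{m/8}$. Since $\sum_{\sigma\in\Sigma}A(\sigma)^{-1}\le2^m$, the total is at most $C^dKn^{m+1-d-m/8}\le C^dKn^{-(d-1)/8}$.

\claim{5}{If $\Lambda$ is structured and $p>n^{m/8}$, there is a list $\bt$ with
\[
g(\Lambda,\bt)\ge8^{-m}\prod_jf(t_j)\qquad\text{and}\qquad f(T)\le C^mAT^{-m}\prod_j\frac T{t_j}.
\]}

We first find widths that give independence over $\R$. For $t\in\{1,2,4,\ldots,T\}$, let $h(t)$ be the least dimension of a real subspace $V$ with $G_{\Lambda\cap V}(t)>G_\Lambda(t)/2$. Let $s=\max h(t)$, and for $1\le j\le s$ let $t_j$ be the least $t$ with $h(t)\ge j$.

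The function $\max_{t'\le t}h(t')$ is constant on at most $m+1$ runs of consecutive powers of two. Suppose that it equals $j$ on the run $a,2a,\ldots,b$. Apply \eqref{eq:growth} to $\Lambda\cap V$, where $V$ is the subspace that defines $h(b)$. This gives $G_\Lambda(b)\le2(2b/a)^jG_\Lambda(a/2)$. Multiplying over the runs, we get
\[
G_\Lambda(T)\le2^{m+1}G_\Lambda(1/2)\prod_{j=1}^s\frac{2T}{t_j},
\]
and hence
\begin{equation}\label{eq:allwidths}
f(T)\le C^mAT^{-m}\prod_{j=1}^s\frac T{t_j}.
\end{equation}

Sample $y_1,\ldots,y_s$ independently, with $y_j$ distributed as $Y_{t_j}$ conditioned to lie in $\Lambda$. By the definition of $t_j$ and \eqref{eq:tail}, with probability at least $4^{-m}$ they are independent over $\R$ and satisfy $|y_j|\le t_j\sqrt m$. Assume that this happens. Call $j$ \emph{lost} if $y_j$ lies in the span of the earlier vectors modulo $p$. We will show that
\begin{equation}\label{eq:lost}
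\prod_{j\text{ lost}}\frac T{t_j}\le C^m.
\end{equation}

Let $1\le\lambda_1\le\cdots\le\lambda_m$ be the successive minima of $\Lambda$ for $|\cdot|$. If $\dim V<j$, there is $v\in\Lambda\setminus V$ with $|v|\le\lambda_j$. For $t\ge3\lambda_j$, apply \eqref{eq:shift} to the cosets $(\Lambda\cap V)\pm v$. We get
\[
G_\Lambda(t)\ge(1+2e^{-\pi/9})G_{\Lambda\cap V}(t)\ge2G_{\Lambda\cap V}(t).
\]
It follows that $t_j\le6\lambda_j$. Let $V_j$ be the real span of $y_1,\ldots,y_j$. These vectors generate a lattice of covolume at most $(6\sqrt m)^j\lambda_1\cdots\lambda_j$. By Minkowski's second theorem, $\Lambda\cap V_j$ has covolume at least $j^{-j/2}\lambda_1\cdots\lambda_j$. So the index of $\langle y_1,\ldots,y_j\rangle$ in $\Lambda\cap V_j$ is at most $(6m)^m$.

Let $k$ be the largest integer with $p^k\le(6m)^m$. Since $p>n^{m/8}$, we have $T^k\le(6m)^8$. If $l$ of the first $j$ indices are lost, then $p^l$ divides the index of $\langle y_1,\ldots,y_j\rangle$ in $\Z^m\cap V_j$. The index of $\Lambda\cap V_j$ in $\Z^m\cap V_j$ is $1$ or $p$. Thus $l\le k+1$ always, and $l\le k$ if $\Z^m\cap V_j\subset\Lambda$.

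To use the last remark, we find a short dual vector. In the dual norm,
\[
G_{\Z^m}(1/T)\le(1+1/\kappa)^m,\qquad G_{\Lambda^*\setminus\Z^m}(1/T)\ge x_\sigma(T)\ge1.
\]
So $\Lambda^*\setminus\Z^m$ carries a fraction at least $(2+1/\kappa)^{-m}$ of $G_{\Lambda^*}(1/T)$. By \eqref{eq:tail}, it contains a vector $\theta$ with $|\theta|_*\le R\sqrt m/T$, where $R\ge1$ is an absolute constant. Note that $\Lambda=\{y\in\Z^m:\theta\cdot y\in\Z\}$. If $t_j<T/(Rm)$, then for each $i\le j$ the integer $\theta\cdot y_i$ has absolute value less than $1$, and so vanishes. In that case $\Z^m\cap V_j\subset\Lambda$. Therefore at most $k+1$ indices are lost, and at most $k$ of them have $t_j<T/(Rm)$. The product in \eqref{eq:lost} is at most $RmT^k\le Rm(6m)^8\le C^m$, as asserted.

There are at most $2^m$ possible sets of lost indices, so one that satisfies \eqref{eq:lost} occurs with probability at least $8^{-m}$. Delete these indices from $(t_1,\ldots,t_s)$. The remaining vectors are independent in $\Lambda/p\Z^m$, so there are at most $m-1$ of them and we have a list. This list satisfies the first inequality of the claim. The second follows from \eqref{eq:allwidths} and \eqref{eq:lost}.

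\claim{6}{The structured lattices with $p>n^{m/8}$ contribute at most $C^dKn^{1-d}L$.}

Let $\bt$ be the list from Claim 5, and write $g=g(\Lambda,\bt)$. Put $\omega(\bt)=1$ if $r=0$. For $r\ge1$, put
\[
\omega(\bt)=\prod_j\frac{t_1}{t_j}\ \text{ if }d=m+1,\qquad\omega(\bt)=\frac1{t_1}\prod_j\frac{t_1}{t_j}\ \text{ if }d\ge m+2.
\]
We show that
\begin{equation}\label{eq:key}
\rho^{d-m+r}\le C^mKA^{-1}T^{1-d}\omega(\bt)\,g.
\end{equation}
If $r=0$, this follows from $\rho\le3KA^{-4}f(T)\le C^mKA^{-3}T^{-m}$ and $\rho\le1/T$. If $r\ge1$, we multiply the three inequalities
\[
\rho^2\le CKA^{-4}f(T)^2,\qquad\rho^{r-1}\le C^m\prod_{j\ge2}\frac{t_j}Tf(t_j),\qquad1\le(2t_1)^mf(t_1),
\]
of which the first two come from Claim 2. By Claim 5, the result is
\[
\rho^{r+1}\le C^mKA^{-2}T^{-m}\Big(\frac{t_1}T\Big)^{m-1-r}\Big(\prod_j\frac{t_1}{t_j}\Big)g.
\]
The power of $t_1/T$ is at most $1$, because $r\le m-1$. Each of the other $d-m-1$ factors $\rho$ is at most $1/T$. If $d\ge m+2$, we bound one of them instead by $Cf(T)\le C^mA/(Tt_1)$, again using Claims 2 and 5. This proves \eqref{eq:key}.

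For fixed $r\ge1$ and $t_1$, the sum of $\prod(t_1/t_j)$ over $t_2,\ldots,t_r$ is at most $2^{r-1}$. There are $O(\log n)$ values of $t_1$, and their reciprocals have sum at most $2$. When $m=1$, the only list is the empty one. So $\sum_\bt\omega(\bt)$ is at most $C^m\log n$ if $m=d-1\ge2$, and at most $C^m$ otherwise. Now group the lattices by $(\sigma,\bt)$. By \eqref{eq:key} and Claim 3, their total contribution is at most
\[
C^dKT^{1-d}\,\frac{\log H}{\log n}\sum_{\sigma\in\Sigma}A(\sigma)^{-1}\sum_\bt\omega(\bt)\le C^dKn^{1-d}L.
\]

Claims 1, 4 and 6 together prove the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:large}]
Suppose that a matrix has rank $m$ over $\Q$ and smaller rank modulo $p$. Then, for some $k\le m$, its first $k$ rows have rank $k$ over $\Q$ and rank exactly $k-1$ modulo $p$. Projection onto the first $k$ coordinates preserves $K$-regularity, and replacing $m$ by $k$ does not increase $L$. Summing Lemma \ref{lem:regular} over $k$, we see that the event defining $P_\infty$ has measure at most $C/n+C^dK\eta$ under any $K$-regular family.

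Lemma \ref{lem:smooth}(b) now gives $P_\infty=O_d(1/n+\eta)$. Lemma \ref{lem:smooth}(a) gives
\[
P_\infty\le dC^mA_0^{-1/2}+C/n+C^dA_0^4\eta.
\]
We may assume that $\eta<1$, and the choice $A_0=\eta^{-2/9}$ yields $P_\infty\le C/n+C^d\eta^{1/9}$.
\end{proof}

All three estimates used in Section 2 are now established, and with them Theorems \ref{thm:main} and \ref{thm:fixed}.

\begin{thebibliography}{99}

\bibitem{BH} E. Ballico and A. Hefez, Non-reflexive projective curves of low degree, \emph{Manuscripta Math.} 70 (1991), 385--396.

\bibitem{Ban} W. Banaszczyk, New bounds in some transference theorems in the geometry of numbers, \emph{Math. Ann.} 296 (1993), 625--635.

\bibitem{Cas} J. W. S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem{CFLW} J. Chen, Y. Feng, Y. Liu and W. Wu, On the probability of generating a primitive matrix, arXiv:2105.05383.

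\bibitem{Eke} T. Ekedahl, An infinite version of the Chinese remainder theorem, \emph{Comment. Math. Univ. St. Paul.} 40 (1991), 53--59.

\bibitem{EW} S. Elizalde and K. Woods, The probability of choosing primitive sets, \emph{J. Number Theory} 125 (2007), 39--49.

\bibitem{Erd} P. Erd\H{o}s, On an elementary problem in number theory, \emph{Canad. Math. Bull.} 1 (1958), 5--8.

\bibitem{Hal} G. Hal\'asz, Estimates for the concentration function of combinatorial number theory and probability, \emph{Period. Math. Hungar.} 8 (1977), 197--211.

\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, On the probability that a random $\pm1$-matrix is singular, \emph{J. Amer. Math. Soc.} 8 (1995), 223--240.

\bibitem{KOW} S. Kuhlmann, T. Oertel and N. Wengiel, Davenport constants of high-dimensional integer sets, arXiv:2611.14140.

\bibitem{Map} K. Maples, Singularity of random matrices over finite fields, arXiv:1012.2372.

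\bibitem{MRW} G. Maze, J. Rosenthal and U. Wagner, Natural density of rectangular unimodular integer matrices, \emph{Linear Algebra Appl.} 434 (2011), 1319--1324.

\bibitem{NW} H. H. Nguyen and M. M. Wood, Random integral matrices: universality of surjectivity and the cokernel, \emph{Invent. Math.} 228 (2022), 1--76.

\bibitem{Nym} J. E. Nymann, On the probability that $k$ positive integers are relatively prime, \emph{J. Number Theory} 4 (1972), 469--473.

\bibitem{TV} T. Tao and V. Vu, On the singularity probability of random Bernoulli matrices, \emph{J. Amer. Math. Soc.} 20 (2007), 603--628.

\bibitem{WS} Y. Wang and R. P. Stanley, The Smith normal form distribution of a random integer matrix, arXiv:1506.00160.

\end{thebibliography}

\end{document}
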